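# Regular induced subgraphs of strongly regular graphs: beyond the regular adjacency bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans gave bounds on the order of a $d$-regular induced subgraph of a strongly regular graph that are at least as good as Haemers' bounds, and better infinitely often. We give bounds for all strongly regular graphs that are at least as good as Evans', and asymptotically halve his upper bound on an infinite family, for every $d$. Our main result is a sharper inequality for Paley graphs, where Evans' upper bound gains at most one vertex for fixed $d$ and large order. For prime $p$, it shows that induced subgraphs of average degree $o(\sqrt p)$ have at most $(1+o(1))\sqrt{p/2}$ vertices. It also gives
$$\Big|\sum_{a,b\in U}\chi(a-b)\Big|\le\sqrt{p|U|^2-p^2/4}\qquad\text{whenever }|U|\ge\sqrt{p/2},$$
where $\chi$ is the quadratic character. This is a robust form of the Hanson–Petridis clique bound.

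## 1. Introduction

Let $\Gamma$ be strongly regular with parameters $(v,k,\lambda,\mu)$ and restricted eigenvalues $\rho>\sigma$. We use the standard relations
$$\lambda-\mu=\rho+\sigma,\qquad \mu-k=\rho\sigma,\qquad \mu v=(k-\rho)(k-\sigma).$$
Throughout, $U$ is a set of $y\ge1$ vertices inducing a subgraph of average degree $d<k$.

For a prime power $q\equiv1\pmod 4$, the Paley graph $\mathrm{Pal}(q)$ has vertex set $\mathbb F_q$, with $a\sim b$ when $\chi(a-b)=1$. It has $k=(q-1)/2$, $\mu=(q-1)/4$ and $\rho,\sigma=(-1\pm\sqrt q)/2$.

### 1.1 Previous results

Haemers [9] proved that $H_-\le y\le H_+$, where
$$H_-=v\,\frac{d-\rho}{k-\rho}\quad(\text{for }\mu>0),\qquad H_+=v\,\frac{d-\sigma}{k-\sigma}.$$
Evans [5], generalising Greaves and Soicher [8], used the polynomial
$$R(x,y,d)=x(x+1)(v-y)-2xyk+(2x+\lambda-\mu+1)yd+y(y-1)\mu-yd^2 .$$
Let $\mathcal S_d$ be the set of $y\in\{d+1,\dots,v\}$ with $R(x,y,d)\ge0$ for all integers $x$. Evans proved that $\mathcal S_d$ contains the order of every nonempty $d$-regular induced subgraph, and that its elements satisfy Haemers' bounds. Its extreme elements are the *regular adjacency bounds*. For each $d$, he showed that his upper bound is below $\lfloor H_+\rfloor$ for infinitely many Paley graphs and for infinitely many graphs with integral eigenvalues.

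More is known for cliques and cocliques.

* Hanson and Petridis [10] proved $y(y-1)\le(p-1)/2$ for cliques, equivalently cocliques, of $\mathrm{Pal}(p)$ with $p$ prime. Di Benedetto, Solymosi and White [4] gave another proof. Cochrane, Yip and Yoo [2] refined the bound to $y\le(1+\sqrt{2p-17})/2$ for $p>41$. Yip [13] extended the method to non-square orders.
* De Beule, Klein, Metsch and Storme [3] bounded cocliques of the classical generalised quadrangle of order $(s,s^2)$ by $(s^3+s+2)/2$. For non-prime $s$, modular ranks can give more [11], but they use more than the parameters.
* Greaves, Koolen and Park [7] restricted the orders of maximal cliques using the least eigenvalue.

For Paley graphs and fixed $d\ge1$, I know of no earlier bound asymptotically better than $H_+\sim\sqrt q$. The coclique bounds do not supply one: passing to a coclique of size $y/(d+1)$ gives only about $\sqrt{2p}$ even when $d=1$.

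### 1.2 New results

Section 2 defines a set $\mathcal A_d$ of integers by a linear feasibility problem depending only on $(v,k,\lambda,\mu)$ and the integer $d$.

**Theorem 1.**

(a) In every strongly regular graph, the order of every nonempty $d$-regular induced subgraph lies in $\mathcal A_d$, and $\mathcal A_d\subseteq\mathcal S_d$.

(b) For the parameters
$$(v,k,\lambda,\mu)=\big((s+1)(s^3+1),\ s(s^2+1),\ s-1,\ s^2+1\big),\tag{1}$$
with $s\to\infty$ and $d=o(s)$, every element of $\mathcal A_d$ is at most $(\frac12+o(1))s^3$.

Graphs with parameters (1) exist for every prime power $s$, as point graphs of generalised quadrangles of order $(s,s^2)$. They have $\rho=s-1$ and $\sigma=-s^2-1$.

Our main result is the following. It does not require the subgraph to be regular.

**Theorem 2.** Let $q\equiv1\pmod4$ be a power of a prime $p$, and let $k=(q-1)/2$. Suppose $\mathrm{Pal}(q)$ has an induced subgraph of order $y$ and average degree $d$, with $y(y-1)>k$. Let $h\in\{1,p,p^2,\dots\}$ satisfy $2y\le ph$, and let $\delta\equiv y^2\pmod q$ with $|\delta|\le k$. Then
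$$y^2(y-1-2d)^2\ \le\ \frac{y^2(q-y)^2}{q}-\Big(k^2+\frac{\delta^2}{q}-h^2(y-1)^2\Big).\tag{2}$$

Haemers' two bounds together are equivalent to (2) with the bracket deleted.

**Corollary 3.** Let $p\equiv1\pmod4$ be prime, and let $U\subseteq\mathbb F_p$ induce a subgraph of $\mathrm{Pal}(p)$ of order $y$ and average degree $d$.

(a) If $y\ge\sqrt{p/2}$, then $\big|\sum_{a,b\in U}\chi(a-b)\big|\le\sqrt{py^2-p^2/4}$.

(b) We always have $y\le\big((p/2)^{1/4}+\sqrt{4d+2}\big)^2$.

(c) If $y(y-1)>(p-1)/2$ and $y\le p/4$, then
$$H_-+\frac{p^{3/2}}{24y^2}\ \le\ y\ \le\ H_+-\frac{p^{3/2}}{24y^2}.$$

Note that $py^2-p^2/4=y^4-(y^2-p/2)^2$. So (a) saves a constant factor over the trivial bound $y^2$ as soon as $y\ge(1+\epsilon)\sqrt{p/2}$, for fixed $\epsilon>0$. The classical bound $y\sqrt p$ does so only for $y\ge(1+\epsilon)\sqrt p$.

**Corollary 4.** Let $q\to\infty$ through non-square prime powers $q\equiv 1\pmod 4$, whose characteristic $p$ may vary. If $d=o(\sqrt q)$, then every induced subgraph of $\mathrm{Pal}(q)$ of average degree $d$ has order at most $(c_p+o(1))\sqrt q$, where
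$$c_p=\frac{1+\sqrt{2p+1}}{2\sqrt p}<0.97 .$$

Square orders must be excluded, since then $\mathrm{Pal}(q)$ has a coclique of size $\sqrt q$.

The table compares these results with Evans' bounds, whose sizes are verified in Section 5.

| Graphs | Degree | Evans | This paper |
|---|---|---|---|
| parameters (1) | $d=o(s)$ | $\sim s^3$ | $(\frac12+o(1))s^3$ |
| $\mathrm{Pal}(p)$ | $d=o(\sqrt p)$ | $\sim\sqrt p$ | $(1+o(1))\sqrt{p/2}$ |
| $\mathrm{Pal}(p)$ | $\sqrt p\le d=o(p^{3/4})$ | $H_\pm+O(1)$ | $H_\pm\mp\Omega(p^{3/2}/d^2)$ |
| $\mathrm{Pal}(q)$, $q$ non-square | $d=o(\sqrt q)$ | $\sim\sqrt q$ | $(c_p+o(1))\sqrt q$ |

The new cases are those with $d>0$. At $d=0$, Theorem 2 recovers the Hanson–Petridis bound exactly, and I do not claim to improve [2], [3], [11] or [13].

## 2. Bounds for all strongly regular graphs

Evans' condition uses the first two moments of the number of neighbours in $U$. We add the third moment, controlled by a Krein parameter in the spirit of [1]. We also restrict the individual values, as was done for cliques in [7].

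For each of the two orderings $(\theta,\eta)$ of $\{\rho,\sigma\}$, put
$$\varepsilon_2=-\frac{k-\eta}{v(\theta-\eta)},\qquad \varepsilon_1=\varepsilon_2+\frac1{\theta-\eta},\qquad \varepsilon_0=\varepsilon_2-\frac{\eta}{\theta-\eta},$$
$$\kappa=\varepsilon_0^2+\theta\varepsilon_1^2-(\theta+1)\varepsilon_2^2,\qquad c=\frac{(k-\eta)y}{v},\qquad \beta=d-\eta-c,\qquad W=(\theta-\eta)y\beta .$$

Define $\mathcal A_d$ to be the set of integers $y$ with $d<y<v$ for which there are real numbers $n_0,\dots,n_y\ge0$ satisfying the following, for both orderings.

**(M)** $\ \sum n_j=v-y$, $\ \sum jn_j=y(k-d)$, and $\sum j^2n_j=y\big(k+\lambda d+\mu(y-1-d)-d^2\big)$.

**(K)** $\ \big(y\beta^3+\sum(j-c)^3n_j\big)^2\le\kappa W^3$.

**(L)** $\ n_j=0$ unless both $j(2\lambda-d)\le k\lambda$ and $j(1-j/y)\le\varepsilon_0(\rho-\sigma)(d+|\eta|)$.

**Proof of Theorem 1(a).** Expanding with (M) gives
$$\sum_j n_j(j-x)(j-x-1)=R(x,y,d).$$
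The left side is nonnegative for every integer $x$, so $\mathcal A_d\subseteq\mathcal S_d$.

Now let $U$ induce a $d$-regular subgraph, and let $n_j$ count the vertices outside $U$ with exactly $j$ neighbours in $U$. Let $A$ be the adjacency matrix and $J$ the all-ones matrix. Condition (M) follows by evaluating $\mathbf 1^TA\mathbf 1_U$ and $\mathbf 1_U^TA^2\mathbf 1_U$.

The orthogonal projection onto the $\theta$-eigenspace in $\mathbf 1^\perp$ is
$$E=\frac{A-\eta I-\frac{k-\eta}{v}J}{\theta-\eta}=\varepsilon_0I+\varepsilon_1A+\varepsilon_2(J-I-A).$$
Put $z=(\theta-\eta)E\mathbf 1_U$. This vector equals $\beta$ on $U$, and equals $j-c$ at an outside vertex with $j$ neighbours in $U$. Also $\|z\|^2=(\theta-\eta)z^T\mathbf 1_U=W$, and the entrywise square of $E$ satisfies $(E\circ E)z=\kappa z$. With $Z=\operatorname{diag}(z)$, we get
$$\Big(\sum_xz_x^3\Big)^2=(z^TEZEz)^2\le W^2\operatorname{tr}(EZEZ)=W^2\,z^T(E\circ E)z=\kappa W^3 .$$
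This is (K).

For (L), let $x\notin U$, and let $X$ be the set of its $j$ neighbours in $U$. The neighbourhood of $x$ induces a $\lambda$-regular graph on $k$ vertices. Counting the edges of that graph which leave $X$ gives $j(\lambda-d)\le(k-j)\lambda$, the first inequality.

Next put $\xi=\mathbf 1_X-(j/y)\mathbf 1_U$ and $\omega=\|\xi\|^2=j(1-j/y)$. Then $J\xi=0$ and $(E\xi)_x=\omega/(\theta-\eta)$. Since $\xi$ is supported on $U$, we have $|\xi^TA\xi|\le d\omega$. By Cauchy–Schwarz,
$$\frac{\omega^2}{(\rho-\sigma)^2}\le E_{xx}\,\xi^TE\xi\le\varepsilon_0\frac{(d+|\eta|)\omega}{\rho-\sigma}.$$
This gives the second inequality. ∎

**Proof of Theorem 1(b).** Condition (M) implies
$$y(d-\eta)+\sum jn_j=vc,\qquad y(d-\eta)^2+\sum j^2n_j=y\big((\theta-\eta)(d-\eta)+\mu y\big).$$
Subtract $vc^2=y(k-\eta)c$ from the second equation and use $\mu y=(k-\theta)c$. This yields
$$y\beta^2+\sum(j-c)^2n_j=W.\tag{3}$$

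For the parameters (1), take $\theta=-s^2-1$ and $\eta=s-1$. Then
$$(\varepsilon_0,\varepsilon_1,\varepsilon_2)=\frac{(s,-1,1/s)}{(s+1)^2},\qquad \kappa=0,\qquad c=\frac{y}{s+1}.$$
Elements of $\mathcal A_d$ are at most $H_+\sim s^3$. So if (b) fails, then along a subsequence there are $y\in\mathcal A_d$ with $y/s^3\to\alpha\in(\frac12,1]$. Along it, $c\sim\alpha s^2$ and $\beta\sim-\alpha s^2$.

Suppose $n_j>0$. The first inequality in (L) gives $j\le(\frac12+o(1))s^3$, so $1-j/y$ is bounded away from zero. The second gives $j(1-j/y)\le(1+o(1))s^2$. Hence $j=O(s^2)$, and then $j\le(1+o(1))s^2$, uniformly in $j$. By (K) and (3),
$$y|\beta|^3=\sum(j-c)^3n_j\le(1-\alpha+o(1))s^2\cdot y|\beta|\,(s^2+s-|\beta|).$$
Dividing by $y|\beta|s^4$ and taking limits gives $\alpha^2\le(1-\alpha)^2$. This contradicts $\alpha>\frac12$. ∎

## 3. Proof of Theorem 2

We show that the projections $(a,b)\mapsto a+\tau b$ of $U\times U$ cannot be nearly uniform for half of all $\tau$.

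The use of $U\times U$, and of its Rédei polynomial at $\tau=0$, comes from [4], which treats exactly injective projections. To allow collisions, we count zeros of a determinant with multiplicity, as in the resultant method of Szőnyi and Weiner [12]. The main task is to find a nonzero determinant of the right size.

### 3.1 Toeplitz determinants

Let $F=\sum F_jx^j$ be a polynomial over a field, with $F_0=1$ and $F_j=0$ for $j<0$. For integers $u,w\ge0$, put
$$M_{u,w}=(F_{u+i-j})_{0\le i,j<w},\qquad D_{u,w}=\det M_{u,w}.$$
Thus $D_{u,w}=1$ if $u=0$ or $w=0$. Identify vectors with polynomials $Q$ of degree less than $w$, and set $\deg 0=-\infty$. Then
$$Q\in\ker M_{u,w}\iff QF\equiv P\pmod{x^{u+w}}\ \text{ for some }P\text{ with }\deg P<u.\tag{4}$$

The next lemma is part of the classical block structure of the Padé table [6].

**Lemma 5.** Suppose $D_{u,w}\neq0$. Then there are polynomials $P,Q$ with $\deg P\le u$, $\deg Q\le w$, $Q(0)=1$ and $x^{u+w+1}\mid QF-P$. If $QF-P$ vanishes at $0$ to order exactly $u+w+\gamma$, then $D_{u+\gamma,w+\gamma}\ne0$.

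*Proof.* Requiring the coefficients of $x^{u+1},\dots,x^{u+w}$ in $QF$ to vanish is a linear system for the nonconstant coefficients of $Q$. Its matrix is $M_{u,w}$, so it has a solution. Let $P$ be the truncation of $QF$ to degree $u$.

Suppose $D_{u+\gamma,w+\gamma}=0$. By (4) there are $Q_1\ne0$ and $P_1$ with $\deg Q_1<w+\gamma$, $\deg P_1<u+\gamma$ and $x^{u+w+2\gamma}\mid Q_1F-P_1$. The polynomial
$$QP_1-Q_1P=Q_1(QF-P)-Q(Q_1F-P_1)$$
is divisible by $x^{u+w+\gamma}$ and has smaller degree, so it is zero. Comparing orders at $0$ on the right gives $x^\gamma\mid Q_1$, and hence $x^\gamma\mid P_1$. By (4), $Q_1/x^\gamma$ is a nonzero element of $\ker M_{u,w}$, a contradiction. ∎

### 3.2 Rational approximation of a power

The following lemma adapts the differentiation argument of [4, Lemma 6] to rational approximations and to arbitrary finite fields.

**Lemma 6.** Let $g\in\mathbb F_q[x]$ be squarefree of degree $y-1$, with $g(0)=1$. Let $h\in\{1,p,p^2,\dots\}$ satisfy $2y\le ph$. Let $u,w\ge0$ satisfy $u+w<y(y-1)$. Suppose $P,Q\in\mathbb F_q[x]$ satisfy $Q\neq0$, $\deg P\le u$, $\deg Q\le w$ and
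$$Qg^y\equiv P\pmod{x^{u+w+\gamma}}$$
for an integer $\gamma\ge1$. Then $\gamma\le h(y-1)$.

*Proof.* Let $i\le w$ be the order of $Q$ at $0$. The congruence shows that $P$ is nonzero and also has order $i$ at $0$. Put $\phi=Qg^y/P$. Then $\phi-1$ vanishes at $0$ to order at least $L=u+w+\gamma-i\ge1$.

For $\xi\in\overline{\mathbb F}_q$, let $\nu_\xi=\operatorname{ord}_\xi(Q/P)$ and $m_\xi=\operatorname{ord}_\xi\phi$. Thus $m_\xi=\nu_\xi+y$ at the roots of $g$, and $m_\xi=\nu_\xi$ elsewhere. Moreover,
$$\sum_\xi|\nu_\xi|\le u+w-2i.\tag{5}$$

Suppose $ph$ divides every $m_\xi$. Then each of the $y-1$ roots of $g$ has $\nu_\xi\equiv-y\pmod{ph}$, so $|\nu_\xi|\ge\min(y,ph-y)=y$. This contradicts (5), since $u+w<y(y-1)$. Hence there is a largest power $\pi$ of $p$ dividing every $m_\xi$, and $1\le\pi\le h$.

Let $\Xi=\{\xi:m_\xi\ne0\}$. Since $\phi(0)=1$, we have $0\notin\Xi$ and $\phi=\psi^\pi$, where
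$$\psi=\prod_{\xi\in\Xi}(1-x/\xi)^{m_\xi/\pi}.$$
As $(\psi-1)^\pi=\phi-1$, the function
$$\frac{\psi'}{\psi}=\sum_{\xi\in\Xi}\frac{m_\xi/\pi}{x-\xi}$$
vanishes at $0$ to order at least $L/\pi-1$. It is nonzero by the maximality of $\pi$, and its numerator has degree at most $|\Xi|-1$. Therefore $L\le\pi|\Xi|$.

Every $\xi\in\Xi$ is a root of $g$ or has $|\nu_\xi|\ge\pi$. By (5),
$$u+w+\gamma-i\le\pi|\Xi|\le\pi(y-1)+u+w-2i.$$
So $\gamma\le h(y-1)$. ∎

### 3.3 Projections of $U\times U$

Assume the hypotheses of Theorem 2, and let $U$ be the vertex set of the subgraph. Write $y^2=mq+\delta$, so that $m$ is a nonnegative integer, and put $G=h(y-1)$. For $\tau,z\in\mathbb F_q$, define
$$f_\tau(z)=\#\{(a,b)\in U^2:a+\tau b=z\},\qquad \ell_\tau=\sum_{z\in\mathbb F_q}|f_\tau(z)-m|.$$

**Proposition 7.** Every $T\subseteq\mathbb F_q$ with $|T|=k$ satisfies
$$2\sum_{\tau\in T}\ell_\tau\ge k^2+\delta^2-G^2 .$$

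*Proof.* Translating $U$ does not change $\ell_\tau$, so assume $0\in U$. We apply Section 3.1, over the field $\mathbb F_q(t)$, to
$$F(x,t)=\prod_{a,b\in U}\big(1-(a+tb)x\big).$$
The coefficient $F_j$ is a polynomial in $t$ of degree at most $j$. Expanding the determinant shows that $D_{u,w}\in\mathbb F_q[t]$ has degree at most $uw$. Also $F(x,0)=g^y$, where $g=\prod_{a\in U\setminus\{0\}}(1-ax)$ is squarefree of degree $y-1$.

*Step 1. If $D_{u,w}\ne0$ and $u+w\le k$, then $D_{u+\gamma,w+\gamma}\neq0$ for some $1\le\gamma\le G$.*

Take $P,Q$ from Lemma 5. Multiply both by a nonzero element of $\mathbb F_q(t)$ so that the coefficients of $Q$ are polynomials in $t$ with no common factor. Since $P$ is a truncation of $QF$, its coefficients are also polynomials in $t$.

Suppose $x^{u+w+G+1}$ divides $QF-P$. Setting $t=0$ gives
$$Q(x,0)\,g^y\equiv P(x,0)\pmod{x^{u+w+G+1}},\qquad Q(x,0)\ne0 .$$
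As $u+w\le k<y(y-1)$, this contradicts Lemma 6. So $QF-P$ has order $u+w+\gamma$ at $x=0$ for some $1\le\gamma\le G$, and Lemma 5 applies.

*Step 2. There are $u,w\ge0$ such that*
$$D_{u,w}\ne0,\qquad u-w=\delta,\qquad |u+w-k|\le G,\qquad u+w\le q-1.\tag{6}$$

Consider the pairs with $u-w=\delta$, $u+w\le k$ and $D_{u,w}\ne0$. The pair with $u-w=\delta$ and $\min(u,w)=0$ is one, since $|\delta|\le k$. Choose such a pair with $u+w$ maximal.

If $u+w\ge k-G$, this pair satisfies (6). Otherwise $G<k$, and we take $\gamma$ from Step 1. By maximality,
$$k<u+w+2\gamma<k+G<q-1.$$
So $(u+\gamma,w+\gamma)$ satisfies (6).

*Step 3. For $(u,w)$ as in (6), the polynomial $D_{u,w}$ vanishes at each $\tau\in\mathbb F_q$ to order at least $(u+w-\ell_\tau)/2$.*

Write $r_+=\max(r,0)$, and put
$$P_\tau=\prod_{z\in\mathbb F_q}(1-zx)^{(f_\tau(z)-m)_+},\qquad Q_\tau=\prod_{z\in\mathbb F_q}(1-zx)^{(m-f_\tau(z))_+}.$$
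Since $\sum_z(f_\tau(z)-m)=\delta$, the exponents in these products sum to $(\ell_\tau+\delta)/2$ and $(\ell_\tau-\delta)/2$ respectively. So $N=(u+w-\ell_\tau)/2$ is an integer, and
$$\deg P_\tau\le u-N,\qquad \deg Q_\tau\le w-N.$$
Using $\prod_z(1-zx)=1-x^{q-1}$ and $u+w\le q-1$, we get
$$Q_\tau F(x,\tau)=P_\tau\,(1-x^{q-1})^m\equiv P_\tau\pmod{x^{u+w}}.$$

There is nothing to prove if $N\le0$. Otherwise, by (4), the $N$ linearly independent polynomials $x^jQ_\tau$ with $0\le j<N$ lie in the kernel of $M_{u,w}(\tau)$. After a constant change of basis, $N$ columns of $M_{u,w}(t)$ are therefore divisible by $t-\tau$. This proves Step 3.

*Step 4. Counting zeros.* Put $r=u+w$. Since $D_{u,w}$ is nonzero,
$$\sum_{\tau\in T}\frac{r-\ell_\tau}{2}\le\deg D_{u,w}\le uw=\frac{r^2-\delta^2}{4}.$$
Hence $2\sum_{\tau\in T}\ell_\tau\ge k^2+\delta^2-(r-k)^2$. Finally, $|r-k|\le G$ by (6). ∎

### 3.4 Completing the proof

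Let $T$ be the set of the $k$ non-squares in $\mathbb F_q$, and put $\Delta=y-1-2d$.

For $\tau\in T$, the sum $\sum_zf_\tau(z)^2$ counts the solutions of $a-a'=\tau(b'-b)$ in $U^4$. There are $y^2$ solutions with $a=a'$ and $b=b'$. In every other solution both differences are nonzero and exactly one is a square. Conversely, each such quadruple determines a unique $\tau\in T$.

The set $U$ has $yd$ ordered adjacent pairs and $y(y-1-d)$ ordered pairs of distinct nonadjacent vertices. So
$$2\sum_{\tau\in T}\sum_zf_\tau(z)^2=2ky^2+4y^2d(y-1-d)=(q-1)y^2+y^2(y-1)^2-y^2\Delta^2 .$$
Since $f_\tau(z)-m$ is an integer,
$$\ell_\tau\le\sum_z(f_\tau(z)-m)^2=\sum_zf_\tau(z)^2-\frac{y^4-\delta^2}{q}.$$
Proposition 7 now gives
$$\begin{aligned}k^2+\delta^2-G^2&\le(q-1)y^2+y^2(y-1)^2-y^2\Delta^2-\frac{q-1}{q}(y^4-\delta^2)\\&=\frac{y^2(q-y)^2}{q}-y^2\Delta^2+\delta^2-\frac{\delta^2}{q}.\end{aligned}$$
This rearranges to (2). ∎

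**Remark.** Suppose $\mathrm{Pal}(p)$ has a coclique with $y(y-1)>k$. Haemers' bound gives $y^2\le p$, so we may take $h=1$ and $\delta=y^2-p$. Then (2) becomes $(y^2-k-1)^2\le(y-1)^2$, which forces $y(y-1)\le k$. This contradiction recovers the Hanson–Petridis bound.

## 4. Proofs of the corollaries

Keep $\Delta=y-1-2d$, and note that $\sum_{a,b\in U}\chi(a-b)=-y\Delta$. For $\mathrm{Pal}(q)$ we have
$$H_\pm=\frac{2d+1\pm\sqrt q}{1\pm q^{-1/2}}.$$
Putting $X=(q-y)/\sqrt q$, this gives
$$(1+q^{-1/2})(H_+-y)=X-\Delta,\qquad (1-q^{-1/2})(y-H_-)=X+\Delta.\tag{7}$$
In particular, Haemers' bounds say exactly that $|\Delta|\le X$.

**Proof of Corollary 3.** (a) We must show that $y^2\Delta^2\le py^2-p^2/4$, given $y^2\ge p/2$. There are three cases.

* If $y(y-1)\le k$, then $y^2\Delta^2\le y^2(y-1)^2\le p^2/4\le py^2-p^2/4$.
* If $y>p/2$, then $y^2\Delta^2\le y^2X^2\le py^2/4\le py^2-p^2/4$.
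* Otherwise Theorem 2 applies with $h=1$, and gives
$$y^2\Delta^2\le py^2-\frac{p^2}4+\Big(-2y^3+\frac{y^4}p+\frac p2+(y-1)^2\Big).$$
The bracket is at most $-\frac32y^3+2y^2$, which is negative as $y\ge2$.

(b) We may assume $y\ge\sqrt{p/2}$. By (a),
$$(y^2-p/2)^2\le y^2(y^2-\Delta^2)=y^2(2d+1)(2y-2d-1)\le(4d+2)y^3 .$$
Hence $y-\sqrt{p/2}\le y-p/(2y)\le\sqrt{(4d+2)y}$. Dividing by $\sqrt y+(p/2)^{1/4}$ gives $\sqrt y-(p/2)^{1/4}\le\sqrt{4d+2}$.

(c) Since $y\le p/4$, we have $k^2-(y-1)^2\ge3p^2/16-3/4\ge p^2/8$. Theorem 2 with $h=1$ gives $X^2-\Delta^2\ge p^2/(8y^2)$. As $X+|\Delta|\le2\sqrt p$, it follows that $X-|\Delta|\ge p^{3/2}/(16y^2)$. Now apply (7), using $0<1\pm p^{-1/2}\le3/2$. ∎

**Proof of Corollary 4.** Here $p\ge5$, and $h=\sqrt{q/p}$ lies in $\{1,p,p^2,\dots\}$. Haemers' bound gives $y\le(1+o(1))\sqrt q$, so $2y\le\sqrt{5q}\le ph$ for large $q$.

If $y(y-1)\le k$, we are done because $c_p>1/\sqrt2$. Otherwise put $\alpha=y/\sqrt q$ and divide (2) by $q^2$. Uniformly in $p$, this gives
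$$\alpha^4\le\alpha^2-\frac14+\frac{\alpha^2}p+o(1).$$
Therefore $\alpha^2-\frac12\le\alpha/\sqrt p+o(1)$, and so $\alpha\le c_p+o(1)$. Finally, $c_p\le c_5<0.97$. ∎

## 5. The size of Evans' bounds

It remains to verify the third column of the table. Let $\mu>0$ and $d<y<v$, and put $x_0=y(k-d)/(v-y)$. As in [5, Section 5], $R(x,y,d)$ is a quadratic in $x$ with leading coefficient $v-y$ and minimum at $x_0-\frac12$, and
$$R(x_0,y,d)=\frac{\mu y(y-H_-)(H_+-y)}{v-y}.$$
Its minimum value is $R(x_0,y,d)-(v-y)/4$. Thus $y\in\mathcal S_d$ whenever
$$4\mu y(y-H_-)(H_+-y)\ge(v-y)^2.\tag{8}$$

For the parameters (1) and $d=o(s)$, we have $H_+\sim s^3$ and $H_-=O(s^2)$. At $y=\lfloor H_+\rfloor-1$, the left side of (8) is at least $(4+o(1))s^8$, and the right side is $(1+o(1))s^8$. So $\max\mathcal S_d\sim s^3$.

For $\mathrm{Pal}(q)$ and $d=o(q)$, we have $H_+-H_-\sim2\sqrt q$. Let $y$ be an integer in $[H_-+1,H_+-1]$ with $y\ge\max(d+1,\sqrt{q/2})$. The left side of (8) is then at least $(\sqrt2+o(1))q^2$, so $y\in\mathcal S_d$ for large $q$. Consequently
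$$\max\mathcal S_d\ge\lfloor H_+\rfloor-1,$$
and if $d\ge\sqrt q$, then also $\min\mathcal S_d\le\lceil H_-\rceil+1$.

So in every row of the table, Evans' bounds eventually improve the rounded Haemers bounds by at most one vertex, while the improvement proved here tends to infinity.
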